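\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An Extremal Proof of the Extended Local Lemma, and of its
Application to Minimax Integer Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Srinivasan (\textit{SIAM J.\ Computing, 36 (2006), pp.\ 609--634})
extended the Lov\'asz Local Lemma, and used the extension to show that
minimax integer programs can be rounded with an error governed by the
number of nonzero entries in a column, in place of the number of rows. His
proof rounds and rescales the fractional solution repeatedly, and later
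proofs develop further versions of the Local Lemma. We prove the full
bound, with explicit constants, from a single randomized rounding and
without invoking any local lemma or tail bound. The idea is to choose a set
$S$ of random choices that maximizes $(1+\delta)^{|S|}$ times the
probability that these choices overload no row; a moment computation shows
that $S$ omits nothing. The same idea proves the extended Local Lemma in
one chain of inequalities, and recovers the sharper existence bound of
Harris \& Srinivasan in terms of column sums.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Lov\'asz Local Lemma (LLL) says that unlikely events can be avoided
simultaneously, however many they are, provided that each interacts with
few others. Its symmetric form is as follows.

\begin{lemma}[\cite{el}]
\label{lem:lll}
Suppose each of the events $E_1,\ldots,E_m$ has probability at most $p$,
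and is independent of the family of the other events once at most $d$ of
them are discarded. If $ep(d+1)\le 1$, then with positive probability no
$E_i$ occurs.
\end{lemma}

A natural place to try this lemma is the \textit{randomized rounding} of
Raghavan \& Thompson \cite{rt}. For instance, suppose we must select one
path for each of several pairs of terminals in a network, so that no edge
is used too often. We solve the linear programming (LP) relaxation, and
sample the paths independently according to its solution. Even if all the
paths are short, the event that a given edge is overloaded can share a
random choice with almost every other such event. Lemma~\ref{lem:lll},
applied to these events, then gains nothing over the union bound.

Srinivasan \cite{srin} overcame this obstacle by an extension of the LLL
\cite[Theorem~3.1]{srin}. The extension leads to his main rounding theorem
\cite[Theorem~4.5]{srin}, on \textit{minimax integer programs} (MIPs). In
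the routing example, if the fractional congestion is at most $1$ and the
paths have at most $a$ edges, this theorem gives a routing of congestion
$O(\log a/\log\log a)$, whatever the size of the network. Most of the work
lies between the extension and the rounding theorem: it takes a tail bound
for symmetric polynomials, a weaker rounding theorem, and an iterative
bootstrapping argument.

We prove both theorems at full strength, each directly from one extremal
choice. (a)~For the extended LLL, whose original proof is already short,
this removes the induction and the products of conditional probabilities.
(b)~For MIPs, which are our main concern, it replaces the entire route just
described by the half-page proof of Theorem~\ref{thm:vectors}, after which
one only has to choose a parameter. (c)~A small variation allows column
sums in place of numbers of nonzero entries.

Section~\ref{sec:results} describes the results and the earlier proofs.
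The extremal argument is given in \S~\ref{sec:lll}, and is applied to MIPs
in \S~\ref{sec:mip}. The variation (c), which is not needed for
Srinivasan's theorems, is in \S~\ref{sec:sums}, and \S~\ref{sec:concl}
concludes.

\section{Our Results and Related Work}
\label{sec:results}

We write $[k]=\{1,\ldots,k\}$, and $\chi(E)$ for the indicator of an event
$E$. The symbols $\log$ and $\ln$ denote logarithms to the bases $2$ and
$e$.

\begin{definition}[Minimax Integer Programs]
\label{def:mip}
An MIP has variables $x_{v,j}$, $v\in[n]$, $j\in[\ell_v]$; those with a
given $v$ form \emph{block} $v$. It also has a matrix $A$ with entries in
$[0,1]$, with $m$ rows and one column for each variable. A \emph{fractional
solution} is a vector $x\ge0$ with $\sum_j x_{v,j}=1$ for all $v$, and its
\emph{value} is $\max_i (Ax)_i$. The aim is to find an integral solution of
least value. We denote by $y^*$ the least value of a fractional solution,
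and by $a\ge2$ an upper bound on the number of nonzero entries in a column
of $A$.
\end{definition}

If $y^*=0$, then any integral solution supported within an optimal
fractional solution has value $0$. So we assume $y^*>0$, and set
$\mu=\min\{y^*,m\}$ throughout. Theorem~4.5 of \cite{srin} asserts that
some integral solution has value at most
\begin{equation}
\label{eq:target}
y^*+O(1)+O\bigl(\mu\cdot H(\mu,1/a)\bigr).
\end{equation}
Here $H$ is an inverse of the Chernoff bound. Its order of magnitude,
specified in \cite[Lemma~2.4]{srin}, is given by
$\mu\cdot H(\mu,1/a)=\Theta(D(\mu,a))$, where
\[
D(\mu,a)=
\begin{cases}
\dfrac{\log a}{\log((\log a)/\mu)} & \text{if } \mu\le(\log a)/2,\\[2.5ex]
\sqrt{\mu\log(\mu+a)} & \text{otherwise.}
\end{cases}
\]
(The convention $a\ge2$ makes $H(\mu,1/a)$ well-defined. It loses nothing,
since $D(\mu,2)=O(1+D(\mu,1))$.)

The analysis of \cite{rt} gives such a bound with $m$ in place of $a$.
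Karp, Leighton, Rivest, Thompson, Vazirani \& Vazirani \cite{klrtvv} obtain
an error linear in the largest column sum. For two-way choices, the recent
proof of the Koml\'os conjecture \cite{gfl} gives an error of $O(\sqrt a)$.
Bounds that are polynomial in $a$ do not imply (\ref{eq:target}).

The proof of (\ref{eq:target}) in \cite{srin} first combines the extended
LLL with a tail bound of Schmidt, Siegel \& Srinivasan \cite{sss}. This
yields a bound in terms of $t$, the largest number of rows met by all the
columns of one block together. As $t$ may be far larger than $a$, the
fractional solution is then sparsified, following an idea of \'Eva Tardos.
This takes $O(\log\log t)$ rounds of scaling, rounding and renormalizing,
each with its own appeal to the extended LLL. Leighton, Lu, Rao \&
Srinivasan \cite{llrs} gave a multi-phase algorithm for a subclass of MIPs.

The closest later results are due to Harris \& Srinivasan. In \cite{hs13}
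they develop another nonconstructive extension of the LLL, and derive
bounds in terms of $a$ from it. In \cite{hs19} they obtain an algorithm,
and bounds in terms of column sums, by \textit{partial resampling}. That
analysis uses fractional hitting-sets and a construction and enumeration of
witness trees, and is then specialized to sums of random variables.

The paper \cite{srin} also treats covering programs, by a separate argument
based on the FKG inequality. We do not revisit these; see Chekuri \&
Quanrud \cite{cq} for a simple approach to them.

\subsection{Simplifications achieved}

We prove (\ref{eq:target}) in the explicit form $y^*+1+12D(\mu,a)$; see
Theorem~\ref{thm:mip}. The proof rounds once, and the parameter $t$ never
arises. It needs no dependency graph, correlation inequality or witness
tree. The only facts used without proof are Markov's inequality, the union
bound, elementary estimates for exponentials and logarithms, and the fact
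that a vertex of a polytope in $\mathbb{R}^N$ has at least $N$ tight
constraints.

Several ingredients have close precedents. Proofs of the LLL that avoid
conditioning can be found in Harvey \& Vondr\'ak \cite{hv} and Sason
\cite{sason}. Comparing the probabilities that \textit{partial} assignments
are good, as variables are added and deleted, is the mechanism of
Bernshteyn's Local Cut Lemma \cite{bern}, and of the counting method of
Rosenfeld \cite{ros} and Wanless \& Wood \cite{ww}; our argument belongs to
this family. Bounding a large deviation by a sum of products comes from
\cite{sss} (see also \cite{ik}), and doing so inside a local argument is
the central idea of \cite{srin}. Discarding only some of the variables of a
violated row is the idea behind \cite{hs19}. Maximizing an exponentially
weighted quantity is a familiar device, seen for example in work on
sunflowers \cite{alwz}. Our contribution is the observation that at an
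extremal set of blocks, the usual exponential-moment computation survives
conditioning on success, with every mean multiplied by $1+\delta$, and that
this alone proves (\ref{eq:target}).

\section{The Extended LLL and an Extremal Approach to Large Deviations}
\label{sec:lll}

Let $P$ be a non-negative function on the subsets of a finite set $V$, with
$P(\emptyset)=1$, and let $\lambda>1$. Call $S\subseteq V$
\textit{extremal} if it maximizes $\lambda^{|S|}P(S)$, and has the largest
size among the maximizers. Comparing such an $S$ with $\emptyset$, with
$S\setminus T$ and with $S\cup\{v\}$ gives
\begin{align}
P(S)&\ge\lambda^{-|S|}>0; \label{eq:pos}\\
P(S\setminus T)&\le\lambda^{|T|}P(S)
   &&\text{for all } T\subseteq S; \label{eq:delete}\\
P(S)-P(S\cup\{v\})&>(1-1/\lambda)P(S)
   &&\text{for all } v\in V\setminus S. \label{eq:add}
\end{align}
In both proofs below, (\ref{eq:delete}) shows that no $v$ can satisfy
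(\ref{eq:add}). Hence $S=V$, and (\ref{eq:pos}) is the desired conclusion.
We begin with Srinivasan's extension of the LLL.

\begin{theorem}[{\cite[Theorem~3.1]{srin}}]
\label{thm:ext}
Let $E_1,\ldots,E_m$ be events, let $d$ be a positive integer, and write
$Z(I)=\bigwedge_{k\in I}\overline{E_k}$. For each $i\in[m]$, let
$C_{i,1},C_{i,2},\ldots$ be finitely many non-negative random variables
such that:
\begin{itemize}
\item[(i)] for each $j$ there is a set $\Gamma_{i,j}$ of at most $d$
indices such that $C_{i,j}$ is independent of the family
$\{E_k: k\notin\Gamma_{i,j}\cup\{i\}\}$;
\item[(ii)] $\Pr(E_i\mid Z(I))\le\sum_j\E[C_{i,j}\mid Z(I)]$ whenever
$i\notin I$ and $\Pr(Z(I))>0$.
\end{itemize}
If $p_i=\sum_j\E[C_{i,j}]$ satisfies $ep_i(d+1)\le1$ for every $i$, then
$\Pr(Z([m]))\ge(d/(d+1))^m$.
\end{theorem}

\begin{proof}
Let $S\subseteq[m]$ be extremal for $P(I)=\Pr(Z(I))$ and $\lambda=1+1/d$.
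If $i\notin S$, then
\begin{align*}
P(S)-P(S\cup\{i\})=\Pr(E_i\wedge Z(S))
&\le\sum_j\E\bigl[C_{i,j}\,\chi(Z(S))\bigr]\\
&\le\sum_j\E[C_{i,j}]\,P(S\setminus\Gamma_{i,j})
\le\lambda^dp_iP(S)\le\frac{P(S)}{d+1}.
\end{align*}
The four inequalities use, in order: (ii); the bound
$\chi(Z(S))\le\chi(Z(S\setminus\Gamma_{i,j}))$ together with (i);
(\ref{eq:delete}); and $\lambda^d\le e$. This contradicts (\ref{eq:add}).
So $S=[m]$, and (\ref{eq:pos}) completes the proof.
\end{proof}

For rounding, we apply the extremal choice to the \textit{random variables}
in place of the bad events. The next theorem is the core of the paper. Its
proof does not use Theorem~\ref{thm:ext}.

\begin{theorem}
\label{thm:vectors}
Let $X_v=(X_{1,v},\ldots,X_{m,v})$, $v\in[n]$, be independent random
vectors in $[0,1]^m$, each of which always has at most $a$ nonzero
coordinates. Let $\mu_i=\sum_v\E[X_{i,v}]$. Fix any $\delta>0$, and define
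\[
b(\nu)=\frac{\delta(1+\delta)\nu+\ln\bigl(a(1+1/\delta)\bigr)}
{\ln(1+\delta)}.
\]
Then with probability at least $(1+\delta)^{-n}$, we have
$\sum_vX_{i,v}\le b(\mu_i)+1$ for all $i\in[m]$.
\end{theorem}

\begin{proof}
Put $\lambda=1+\delta$ and $b_i=b(\mu_i)$. For $U\subseteq[n]$, let
$L_i(U)=\sum_{u\in U}X_{i,u}$, let $\G(U)$ be the event that
$L_i(U)\le b_i+1$ for all $i$, and let $P(U)=\Pr(\G(U))$. Then
$P(\emptyset)=1$. Let $S$ be extremal.

Fix a row $i$. By convexity, $\lambda^x\le1+\delta x$ for $x\in[0,1]$, and
so
\begin{equation}
\label{eq:expand}
\lambda^{L_i(S)}\le\prod_{u\in S}(1+\delta X_{i,u})
=\sum_{T\subseteq S}\,\prod_{u\in T}\delta X_{i,u}.
\end{equation}
For each $T\subseteq S$, the event $\G(S)$ implies $\G(S\setminus T)$, and
the latter is independent of $(X_u)_{u\in T}$. Together with
(\ref{eq:delete}), this gives
\begin{equation}
\label{eq:moment}
\begin{split}
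\E\bigl[\chi(\G(S))\,\lambda^{L_i(S)}\bigr]
&\le\sum_{T\subseteq S}P(S\setminus T)\prod_{u\in T}\delta\,\E[X_{i,u}]\\
&\le P(S)\prod_{u\in S}\bigl(1+\delta\lambda\,\E[X_{i,u}]\bigr)
\le e^{\delta\lambda\mu_i}P(S).
\end{split}
\end{equation}
By Markov's inequality and the definition of $b_i$,
\[
\Pr\bigl(\G(S)\wedge(L_i(S)>b_i)\bigr)
\le\lambda^{-b_i}e^{\delta\lambda\mu_i}P(S)=\frac{\delta}{a\lambda}P(S).
\]

Now suppose $v\notin S$. If $\G(S)$ holds and $\G(S\cup\{v\})$ fails, then
some row $i$ has both $X_{i,v}>0$ and $L_i(S)>b_i$. The vector $X_v$ is
independent of $(X_u)_{u\in S}$, and $\sum_i\Pr(X_{i,v}>0)\le a$. Hence
\begin{equation}
\label{eq:union}
P(S)-P(S\cup\{v\})
\le\sum_i\Pr(X_{i,v}>0)\cdot\frac{\delta}{a\lambda}P(S)
\le\frac{\delta}{\lambda}P(S)=(1-1/\lambda)P(S).
\end{equation}
This contradicts (\ref{eq:add}). So $S=[n]$, and (\ref{eq:pos}) completes
the proof.
\end{proof}

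\begin{remark}
Inequality (\ref{eq:union}) is the reason that no bootstrapping is needed.
A dependency count charges $X_v$ for every row that it \textit{could}
touch, and there may be $t$ such rows. Here each row is charged only the
probability that $X_v$ \textit{does} touch it, and these probabilities sum
to at most $a$.
\end{remark}

\section{Rounding Minimax Integer Programs}
\label{sec:mip}

We now deduce Srinivasan's bound (\ref{eq:target}).

\begin{theorem}
\label{thm:mip}
Every MIP has an integral solution of value at most $y^*+1+12D(\mu,a)$,
where $\mu=\min\{y^*,m\}$.
\end{theorem}

\begin{proof}
As in \cite{srin}, we start from a vertex $x^*$ of the polytope of
fractional solutions with $(Ax)_i\le y^*$ for all $i$. There are only $n+m$
constraints besides non-negativity, so $x^*$ has at most $n+m$ nonzero
coordinates. Every block contains at least one of these, and a non-integral
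block contains at least two. Thus at most $m$ blocks are non-integral.

Leave the integral blocks as they are. Independently for each other block
$v$, select one index $j$ with probability $x^*_{v,j}$, and let $X_v$ be
the column $(v,j)$ of $A$. Call the resulting integral solution $z$. The
means $\mu_i=\sum_v\E[X_{i,v}]$ are at most $y^*$ and at most $m$, so
$\mu_i\le\mu$. Theorem~\ref{thm:vectors} shows that for any $\delta>0$,
with positive probability every row satisfies
\begin{equation}
\label{eq:value}
(Az)_i=(Ax^*)_i+\sum_vX_{i,v}-\mu_i
\le y^*+1+b(\mu_i)-\mu_i\le y^*+1+b(\mu)-\mu.
\end{equation}
The last step holds because $b$ is affine with slope
$\delta(1+\delta)/\ln(1+\delta)\ge1$. It remains to choose $\delta$.

\medskip\noindent\textbf{Case I: $\mu\le(\log a)/2$.}
Take $\delta^2=(\log a)/\mu\ge2$. The numerator of $b(\mu)$ is at most
$2\delta^2\mu+\ln(2a)\le4\log a$, and the denominator is at least
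$\ln\delta\ge\frac13\log(\delta^2)$. So $b(\mu)\le12D(\mu,a)$.

\medskip\noindent\textbf{Case II: $\mu>(\log a)/2$.}
Take $\delta^2=\log(\mu+a)/\mu$, so that $\delta\mu=D(\mu,a)$. Since
$1\le\log(\mu+a)\le\log a+\log(1+\mu)\le4\mu$, we have
$1/\sqrt\mu\le\delta\le2$. Thus $1+1/\delta\le1+\sqrt\mu\le\mu+a$, and
$\ln(a(1+1/\delta))\le2\log(\mu+a)=2\delta^2\mu$. Using
$\ln(1+\delta)\ge\delta/(1+\delta)$, we get
\[
b(\mu)\le(1+\delta)(1+3\delta)\mu=\mu+(4+3\delta)\delta\mu
\le\mu+10D(\mu,a).
\]

In both cases, (\ref{eq:value}) gives the theorem.
\end{proof}

\section{Rounding with Bounded Column Sums}
\label{sec:sums}

Harris \& Srinivasan \cite{hs19} showed that $a$ can be replaced by the
largest column sum, and that the term $\mu$ in $\log(\mu+a)$ can be
dropped. Our method gives this existence statement as well. We replace the
indicator of $\G(S)$ by a weight that decreases gradually, so that a small
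entry causes only a small loss.

\begin{theorem}
\label{thm:sums}
Let $X_1,\ldots,X_n$ be independent random vectors in $[0,1]^m$ with
$\sum_i\E[X_{i,v}]\le g$ for all $v$, where $g\ge2$. Let
$\mu_i=\sum_v\E[X_{i,v}]$. Fix any $\delta>0$, and define
\[
c(\nu)=\frac{\delta(1+\delta)\nu+\ln(2g)}{\ln(1+\delta)}.
\]
Then with positive probability, $\sum_vX_{i,v}\le c(\mu_i)+1$ for all
$i\in[m]$.
\end{theorem}

\begin{proof}
Keep the notation $\lambda=1+\delta$ and $L_i$. For $I\subseteq[m]$ and
$S\subseteq[n]$, put
\[
F_i(S)=\lambda^{L_i(S)-c(\mu_i)-1},\qquad
w(I,S)=\prod_{i\in I}\max\{0,1-F_i(S)\},\qquad
P(I,S)=\E[w(I,S)].
\]
Choose $(I,S)$ to maximize $2^{|I|}\lambda^{|S|}P(I,S)$ and, subject to
this, $|I|+|S|$. Write $P=P(I,S)$; this is positive since
$P(\emptyset,\emptyset)=1$.

Let $i\in[m]$ and $T\subseteq S$. Then
$w(I\setminus\{i\},S)\le w(I\setminus\{i\},S\setminus T)$. The right-hand
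side is independent of $(X_u)_{u\in T}$, and by maximality its mean is at
most $2\lambda^{|T|}P$. So (\ref{eq:expand}) gives, exactly as in
(\ref{eq:moment}),
\begin{equation}
\label{eq:soft}
\E\bigl[w(I\setminus\{i\},S)\,F_i(S)\bigr]
\le2\lambda^{-c(\mu_i)-1}e^{\delta\lambda\mu_i}P=\frac{P}{g\lambda}.
\end{equation}
If $i\notin I$, then (\ref{eq:soft}) yields
$P(I\cup\{i\},S)\ge P-P/(g\lambda)\ge P/2$, contrary to the choice of
$(I,S)$. Hence $I=[m]$.

Next suppose $v\notin S$. Adding $v$ to $S$ decreases the $i$th factor of
$w(I,S)$ by at most $(\lambda^{X_{i,v}}-1)F_i(S)\le\delta X_{i,v}F_i(S)$.
For numbers $0\le s_i\le r_i$, telescoping shows that
$\prod_ir_i-\prod_is_i\le\sum_i(r_i-s_i)\prod_{k\ne i}r_k$. Therefore, by
independence and (\ref{eq:soft}),
\[
P-P(I,S\cup\{v\})
\le\sum_i\delta\,\E[X_{i,v}]\cdot
\E\bigl[w(I\setminus\{i\},S)\,F_i(S)\bigr]\le\frac{\delta}{\lambda}P.
\]
Thus $P(I,S\cup\{v\})\ge P/\lambda$, again contrary to the choice of
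$(I,S)$. So $S=[n]$ and $\E[w([m],[n])]>0$. Consequently, with positive
probability $F_i([n])<1$ for all $i$.
\end{proof}

\begin{corol}
Suppose all column sums of an MIP are at most $g$, where $g\ge2$, and let
$\Lambda=\ln(2g)$. Then some integral solution has value at most
\[
y^*+1+\frac{6\Lambda}{\ln(1+\Lambda/\mu)}\quad\text{if }\mu\le\Lambda,
\qquad\text{and}\qquad
y^*+1+5\sqrt{\mu\Lambda}\quad\text{if }\mu>\Lambda.
\]
\end{corol}

\begin{proof}
By Theorem~\ref{thm:sums}, (\ref{eq:value}) holds with $c$ in place of $b$.
Take $\delta^2=\Lambda/\mu$, so that
$c(\mu)=\delta(1+2\delta)\mu/\ln(1+\delta)$. If $\delta\ge1$, the numerator
is at most $3\Lambda$ and the denominator is at least
$\frac12\ln(1+\delta^2)$. If $\delta<1$, then
$c(\mu)\le(1+\delta)(1+2\delta)\mu\le\mu+5\delta\mu$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

The extended LLL and the rounding theorem for column-sparse MIPs both
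follow from maximizing $\lambda^{|S|}P(S)$: over sets of events for the
first, and over sets of blocks for the second. Like the two theorems of
\cite{srin} that they recover, our results are existential. The partial
resampling method of \cite{hs19} also supplies an efficient algorithm, and
treats rows with very different means each at its own scale. It would be
interesting to know which of its other applications, such as those to
transversals and packet routing, have equally short existence proofs.

\end{document}
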